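\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\MW}{M_{\widehat W}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Rare top quark decays and the scale of parity breaking\\
in alternative left-right models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decays $t\to H+q$ and $t\to Z+q$ ($q=u,c$) are studied at tree level in the
parity-symmetric Alternative Left-Right Model (ALRM), for arbitrary complex
Yukawa matrices and with no seesaw expansion. We derive two exact inequalities
for the singlet component of the left-handed charm quark. The first bounds it
by $(m_c/m_u)M_W/\MW$. The second shows that a sizable component forces a
contribution to $D^0$--$\bar D^0$ mixing, whatever the flavor texture. An
explicit family of mass matrices saturates both asymptotically. With
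conventional limits on the remaining parameters, $B(t\to H+c)$ can exceed
$10^{-6}$ only for $50~\mathrm{TeV}\lesssim\MW\lesssim2.2$~PeV, and both
$t\to u$ modes stay below $10^{-8}$ for all $\MW\ge6$~TeV. Inside this window
$B(t\to Z+c)$ can be more than seven orders of magnitude larger than the seesaw
expansion allows.
\end{abstract}

\section{Introduction}

In the Standard Model (SM), top decays through flavor-changing neutral currents
(FCNC) arise only from loops, and the GIM cancellation leaves $t\to Z+c$ and
$t\to H+c$ with branching ratios of order $10^{-14}$ or less \cite{AS}. Mixing
with isosinglet quarks produces both decays at tree level. The LHC limits are
$B(t\to H+c)<3.4\times10^{-4}$ and $B(t\to Z+c)\lesssim1.3\times10^{-4}$
\cite{ATLAS}.

Isosinglets are an essential part of the alternative left-right models (ALRM),
also known as mirror or universal seesaw models \cite{DW}, in which parity can
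solve the strong CP problem \cite{BM}. Gait\'an, Miranda and Cabral-Rosetti
\cite{GMC} found that $B(t\to H+c)$ could reach $3\times10^{-4}$ in the ALRM.
They treated the top-charm mixing as a free parameter and took its range from a
fit to generic singlets. A more recent global analysis of one up-type singlet
of mass 2~TeV allows $B(t\to Z+c)\approx2\times10^{-6}$ \cite{CKKM}. Neither
work imposes parity on the mass matrix.

Studies that do impose it have used expansions or particular textures. Craig
\emph{et al.} \cite{Craig} find negligible tree-level FCNC in the seesaw regime.
Dcruz \cite{Dcruz} gives a broad survey of flavor constraints, assuming small
mixing in both chiralities. Corian\`o and Frampton \cite{CF} diagonalize
exactly a texture in which the light-quark FCNC vanish. The work closest to ours
is that of Babu and Dcruz \cite{BD}. Neglecting the light quark masses, they
showed that a quark coupled to two singlets can have a large flavor-conserving
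left-handed mixing. To our knowledge, the largest top-charm mixing that parity
allows has not been determined.

We address that question for the general $6\times6$ mass matrix. The answer
depends on the ratio $m_u/m_c$, so it cannot be obtained by setting the light
masses to zero. It is also not monotonic in the scale of parity breaking.

\section{The Model}

The gauge group is $SU(2)_L\otimes SU(2)_R\otimes U(1)_{B-L}$. Each family
contains the SM quarks $Q^0_L,u^0_R,d^0_R$ and their mirror partners, an
$SU(2)_R$ doublet $\widehat Q^0_R$ and singlets $\widehat u^0_L,\widehat d^0_L$.
The doublets $\phi$ and $\widehat\phi$ have vacuum values $v/\sqrt2$ and
$\widehat v/\sqrt2$, with $v=246$~GeV. In the up sector
\be
-{\cal L}_Y=\overline{Q^0_L}\,\lambda\,\widetilde\phi\,u^0_R
+\overline{\widehat Q^0_R}\,\widehat\lambda\,\widetilde{\widehat\phi}\,
\widehat u^0_L+\overline{\widehat u^0_L}\,\mu\,u^0_R+\mathrm{h.c.}
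\ee
Parity requires $\widehat g=g$, $\widehat\lambda=\lambda$ and
$\mu=\mu^\dagger$. With rows $(u^0_L,\widehat u^0_L)$ and columns
$(\widehat u^0_R,u^0_R)$, the mass matrix is
\be
{\cal M}=\begin{pmatrix}0&\eps\Delta\\ \Delta^\dagger&\mu\end{pmatrix},
\qquad \Delta=\frac{\widehat v\lambda}{\sqrt2},\qquad
\eps=\frac{v}{\widehat v}=\frac{M_W}{\MW}.
\label{mass}
\ee
We write $U_L^\dagger{\cal M}U_R=m={\rm diag}(m_1,\dots,m_6)$, with positive
entries in increasing order. The first three states are $u,c,t$, and $M=m_4$ is
the lightest exotic mass. Since $m_u>0$, the matrix $\Delta$ is invertible. We
split the rotations into $3\times6$ doublet and singlet blocks,
\be
U_L=\begin{pmatrix}D_L\\X\end{pmatrix},\qquad
U_R=\begin{pmatrix}D_R\\Y\end{pmatrix},\qquad
L=X^\dagger X,\qquad R=Y^\dagger Y .
\ee
The columns $x_k$ of $X$ and $y_k$ of $Y$ are the singlet components of the
$k$-th quark. Unitarity gives $XX^\dagger=YY^\dagger=D_aD_a^\dagger=1$ and
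$D_LX^\dagger=D_RY^\dagger=0$, so $L$ and $R$ are projectors. The parameters of
Ref.~\cite{GMC} are $\eta^L_{ij}=\delta_{ij}-L_{ij}$ and $\eta^R_{ij}=R_{ij}$.

The field $\phi$ enters only the doublet rows of ${\cal M}$, and $\widehat\phi$
only the doublet columns. If $\alpha$ is the scalar mixing angle, the light
Higgs boson therefore couples as
\be
-{\cal L}_H=\frac Hv\,\overline\psi_L
\left[\cos\alpha\,(1-L)\,m+\eps\sin\alpha\;m\,(1-R)\right]\psi_R+\mathrm{h.c.}
\label{higgs}
\ee
The combinations $gW_3-g'B$ and $\widehat g\widehat W_3-g'B$ have diagonal mass
terms, with coefficients $v^2/8$ and $\widehat v^2/8$. Their flavor-changing
currents are those of $T_3=(1-L)/2$ and $\widehat T_3=(1-R)/2$. Integrating
them out gives
\be
{\cal H}_{\Delta C=2}=\frac{G_F}{\sqrt2}\left[
L_{uc}^2\,(\bar u_L\gamma^\mu c_L)^2
+\eps^2R_{uc}^2\,(\bar u_R\gamma^\mu c_R)^2\right]+\mathrm{h.c.}
\label{DC2}
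\ee

We now extract the consequences of parity. The upper blocks of
${\cal M}U_R=U_Lm$ and ${\cal M}^\dagger U_L=U_Rm$ read
\be
\eps\,Ym^{-1}=\Delta^{-1}D_L,\qquad Xm^{-1}=\Delta^{-1}D_R .
\label{blocks}
\ee
Together with unitarity they imply
\begin{align}
Xm^{-2}X^\dagger&=(\Delta^\dagger\Delta)^{-1}=\eps^2\,Ym^{-2}Y^\dagger,
\label{I}\\
Ym^{-1}X^\dagger&=0.
\label{II}
\end{align}
Equation (\ref{II}) is the counterpart, for ${\cal M}^{-1}$, of the known sum
rule that follows from the zero block of ${\cal M}$ \cite{Kiyo}.

Next define $G=U_L^\dagger\,{\rm diag}(1,\eps)\,U_R=D_L^\dagger D_R+\eps
X^\dagger Y$. The matrix ${\cal M}^\dagger{\rm diag}(1,\eps)$ is Hermitian, and
so is $mG=U_R^\dagger{\cal M}^\dagger{\rm diag}(1,\eps)U_R$. Thus
\be
G_{ki}=\frac{m_i}{m_k}\,G_{ik}^*,\qquad
GG^\dagger=1-(1-\eps^2)L,\qquad G^\dagger G=1-(1-\eps^2)R .
\label{G}
\ee
Finally, unitarity and Eq.~(\ref{blocks}) give
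\be
XG=\eps Y,\qquad \eps\,Ym^{-1}G=Xm^{-1}.
\label{III}
\ee
Equations (\ref{I})--(\ref{III}) are exact.

\section{FCNC top decays in the parity-symmetric ALRM}

The top-charm mixing obeys the Schwarz inequality
$|L_{ct}|^2\le L_{cc}L_{tt}$ \cite{AAM}. We first bound $L_{cc}$, then show
that the bounds can be reached, and then compute the branching ratios. We use
the notation
\be
\beta=|x_c|=\sqrt{L_{cc}},\qquad r=\frac{m_u}{m_c},\qquad
w=m_c\left(\frac{L_{tt}}{m_t^2}+\frac1{M^2}\right)^{1/2}.
\ee

\subsection{Constraining the charm mixing with the quark masses}

Since $m^{-2}\le m_u^{-2}$, Eq.~(\ref{I}) gives the matrix inequality
$Xm^{-2}X^\dagger\le\eps^2/m_u^2$. Its expectation value in the vector $x_i$ is
\be
\sum_{k=1}^6\frac{m_u^2}{m_k^2}\,|L_{ik}|^2\le\eps^2L_{ii}.
\ee
Keeping only the term $k=i$, we obtain our first result,
\be
L_{uu}\le\eps^2,\qquad
\beta\le\frac\eps r=\frac{m_c}{m_u}\,\frac{M_W}{\MW}.
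\label{first}
\ee
The mixing of the lightest quark is suppressed by the full factor $\eps$. The
bound on the charm mixing is about 500 times weaker.

\subsection{Constraining the charm mixing with $D^0$--$\bar D^0$ oscillations}

For a light $\widehat W$, Eq.~(\ref{first}) says nothing about $\beta$. With
generic singlets, $D^0$--$\bar D^0$ mixing would not help at tree level either,
because one can decouple the up quark. We now show that parity forbids this.
We assume only $\eps,r\le0.02$, and absorb factors $1+O(\eps^2,r^2)$ in the
constant $\kappa=1.001$.

The top and exotic states are controlled by one estimate. For any numbers $z_k$,
\be
\Big|\sum_{k\ge3}\frac{m_c}{m_k}z_kx_k\Big|
\le\frac{m_c}{m_t}\sqrt{L_{tt}}\,|z_3|
+\frac{m_c}{M}\Big(\sum_{k\ge4}|z_k|^2\Big)^{1/2}
\le w\Big(\sum_{k\ge3}|z_k|^2\Big)^{1/2},
\label{tail}
\ee
where we used $\|X\|=1$ and then the Schwarz inequality.

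\paragraph{The singlet component of $u_R$.}
By Eq.~(\ref{G}), $G_{uu}$ is real. Let $\gamma^2=\sum_{k\ge2}|G_{uk}|^2$, so
that $\sum_{k\ge2}|G_{ku}|^2\le r^2\gamma^2$. The norms of the first row and
the first column of $G$ then give
\be
\gamma^2\le1-G_{uu}^2,\qquad
(1-\eps^2)|y_u|^2\le1-G_{uu}^2\le|y_u|^2+r^2\gamma^2 .
\label{rowcol}
\ee
In particular $\gamma\le|y_u|/\sqrt{1-r^2}$. The first columns of the two
relations (\ref{III}) are
\begin{align}
\eps y_u-G_{uu}x_u&=\sum_{k\ge2}\frac{m_u}{m_k}G_{uk}^*\,x_k ,
\label{u1}\\
x_u-\eps G_{uu}y_u&=\eps\sum_{k\ge2}\frac{m_u^2}{m_k^2}G_{uk}^*\,y_k .
\label{u2}
\end{align}
By Eq.~(\ref{tail}) and $\|Y\|=1$, the right-hand sides have norms at most
$r(\beta+w)\gamma$ and $\eps r^2\gamma$. Adding $G_{uu}$ times the second
equation to the first,
\[
\eps\,(1-G_{uu}^2)\,|y_u|\le r(\beta+w+\eps r)\,\gamma .
\]
We divide by $|y_u|$ and use Eqs.~(\ref{rowcol}) and (\ref{u2}) to find
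\be
\gamma^2,\ |y_u|^2\le h\equiv\frac{\kappa r(\beta+w+\eps r)}{\eps},
\qquad |x_u|\le\kappa\eps|y_u| .
\label{h}
\ee
If $y_u=0$, then $\gamma=0$ and $x_u=0$, so Eq.~(\ref{h}) still holds.

\paragraph{The singlet component of $c_R$.}
Let $q=|y_c|$. The second column of $XG=\eps Y$ is
\[
\eps y_c=G_{uc}x_u+G_{cc}x_c+\sum_{k\ge3}\frac{m_c}{m_k}G_{ck}^*\,x_k ,
\]
so that $|G_{cc}|\beta\le\eps q+\kappa\eps h+w$. The norm of the second column
of $G$ gives $1-q^2\le h+G_{cc}^2+m_c^2/m_t^2$. Combining the two,
\[
\beta^2\Big(1-h-\frac{m_c^2}{m_t^2}\Big)
\le\beta^2q^2+(\eps q+\kappa\eps h+w)^2
\le\Big(q\sqrt{\beta^2+\eps^2}+\kappa\eps h+w\Big)^2 .
\]
When the left-hand side is positive, it follows that
\be
q\ge q_0\equiv
\frac{\beta\sqrt{1-h-m_c^2/m_t^2}-\kappa\eps h-w}{\sqrt{\beta^2+\eps^2}} .
\label{q0}
\ee

\paragraph{Their overlap.}
We separate the two light states in Eq.~(\ref{II}),
\be
\frac1r\,y_ux_u^\dagger+y_cx_c^\dagger=E,\qquad
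E=-\sum_{k\ge3}\frac{m_c}{m_k}\,y_kx_k^\dagger .
\label{E}
\ee
Applying Eq.~(\ref{tail}) with $z_k=y_k^\dagger z$, for any vector $z$, shows
that $\|E\|\le w$. Hence $|y_u||x_u|\le r(q\beta+w)$, and Eq.~(\ref{h}) gives
\be
|x_u|^2\le\kappa\eps r\,(q\beta+w).
\label{xu}
\ee
Multiplying Eq.~(\ref{E}) from the left by $y_c^\dagger$ gives
$R_{cu}x_u^\dagger/r+q^2x_c^\dagger=y_c^\dagger E$, and therefore
\be
|R_{uc}|\,|x_u|\ge r\,q\,(q\beta-w).
\label{Rx}
\ee
We eliminate $|x_u|$ between the last two inequalities. The resulting bound
increases with $q$ for $q\beta>w$, so we may replace $q$ by $q_0$. This is our
second result: whenever $q_0\beta>w$,
\be
\boxed{\;\eps^2|R_{uc}|^2\ \ge\ F(\beta,\eps)\equiv
\frac{\eps r}{\kappa}\,\frac{q_0^2\,(q_0\beta-w)^2}{q_0\beta+w}\;}
\label{second}
\ee
The derivation remains valid if $w$ and $h$ are replaced by larger numbers.
For small $w$ and $h$,
\be
F\simeq\frac{m_u}{m_c}\,\frac{\eps\,\beta^4}{(\beta^2+\eps^2)^{3/2}} .
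\label{simple}
\ee
A left-handed charm mixing thus forces a right-handed term in Eq.~(\ref{DC2}).
The left-handed term cannot cancel it, because $|L_{uc}|\le\beta|x_u|$ and
Eqs.~(\ref{xu}) and (\ref{Rx}) give
\be
\frac{|L_{uc}|}{\eps|R_{uc}|}\le
\frac{\kappa\beta}{q_0}\,\frac{q_0\beta+w}{q_0\beta-w}.
\label{nocancel}
\ee
In every region that we exclude below with Eq.~(\ref{second}), we have
$\beta\le0.1$, $q_0\ge0.58$ and $q_0\beta\ge7w$. The square of this ratio is
then less than $0.06$.

\subsection{A texture that reaches the bounds}

We borrow from Ref.~\cite{BD} the idea of an off-diagonal singlet mass, and
build a three-family texture with nonzero $m_u$, $m_c$ and top-charm mixing.
Choose a heavy mass $M_T$ and two positive numbers $\bar\beta$, $\theta$ with
$\bar\beta^2+\theta^2<1$. Let $O$ be a real orthogonal $3\times3$ matrix with
last row $(\bar\beta,\theta,\sqrt{1-\bar\beta^2-\theta^2})$, and write its first
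column as $(n,\bar\beta)$. We take
\be
\Delta=\begin{pmatrix}\delta&0\\0&\Delta_2\end{pmatrix},\qquad
\mu=\begin{pmatrix}\nu&\rho^T\\ \rho&0\end{pmatrix},\qquad
\begin{pmatrix}\eps\Delta_2\\ \rho^T\end{pmatrix}
=O\begin{pmatrix}0&0\\m_t&0\\0&M_T\end{pmatrix},
\label{texture}
\ee
where $\Delta_2$ is a $2\times2$ matrix and $\rho$ has two components.

For $\delta=\nu=0$, the nonzero part of ${\cal M}$ splits into two blocks. One
is the $3\times2$ matrix in Eq.~(\ref{texture}), with masses $m_t$, $M_T$ and
$L_{tt}=\theta^2$. The other is $(\Delta_2^T,\rho)$. Define
\[
N^2=\bar\beta^2+\eps^2(1-\bar\beta^2),\qquad s=\eps/N\le1 .
\]
We have $\eps\Delta_2^Tn+\bar\beta\rho=0$ and
$|\det\eps\Delta_2|=\bar\beta m_tM_T$. The two masses of the second block
therefore have product $m_tM_T/(\eps s)$. The sum of their squares is
${\rm tr}\,\Delta_2^T\Delta_2+|\rho|^2$, so neither is smaller than
\be
\frac{m_tM_T}{s\sqrt{m_t^2+M_T^2(\bar\beta^2+\theta^2+\eps^2)}} .
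\label{heavy}
\ee

There are two left-handed zero modes, $u^0_{1L}$ and the vector
$(n,\bar\beta)$ in the space $(u^0_{2L},u^0_{3L},\widehat u^0_{1L})$. The
right-handed zero modes are $\widehat u^0_{1R}$ and the vector
$(\eps n,\bar\beta)/N$ in the space
$(\widehat u^0_{2R},\widehat u^0_{3R},u^0_{1R})$. To first order in $\delta$
and $\nu$, their mass matrix is
\be
\begin{pmatrix}0&s\bar\beta\delta\\ \bar\beta\delta&\bar\beta^2\nu/N\end{pmatrix}
=m_c\begin{pmatrix}0&\sqrt{rs}\\ \sqrt{r/s}&\sqrt{(1-rs)(1-r/s)}\end{pmatrix}.
\ee
This equality fixes $\delta$ and $\nu$, and can be met for every $s\ge r$. The
determinant is $-rm_c^2$ and the squared entries sum to $(1+r^2)m_c^2$, so the
singular values are $m_u$ and $m_c$.

The norms of the first row and column fix the rotations. The second zero mode
has weight $(1-rs)/(1-r^2)$ in $c_L$ and weight $(1-r/s)/(1-r^2)$ in $c_R$. Thus
\be
L_{cc}=\bar\beta^2\,\frac{1-rs}{1-r^2},\qquad
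|L_{ct}|^2=L_{cc}L_{tt},\qquad
\eps^2|R_{uc}|^2=\frac{\eps r\bar\beta^4}{N^3}\,
\frac{(1-rs)(1-r/s)}{(1-r^2)^2}.
\label{family}
\ee
The expansion parameter is $wN/\bar\beta^2$, and Eq.~(\ref{family}) becomes
exact as $m_c\to0$ at fixed $r$. In this limit the Schwarz inequality is
saturated. Equation (\ref{second}) is saturated up to relative terms of order
$h$, $r$ and $\eps^2$, as comparison with Eq.~(\ref{simple}) shows. At the
endpoint $s=r$ we have $L_{cc}=(\eps/r)^2(1-r^2)/(1-\eps^2)$, which saturates
Eq.~(\ref{first}) up to order $r^2$.

\subsection{The decays $t\to H+q$ and $t\to Z+q$}

Let $x_V=M_V^2/m_t^2$ and neglect the final quark mass. The widths are
\begin{align}
\Gamma(t\to H+q)&=\frac{m_t^3}{32\pi v^2}(1-x_H)^2
\left(\cos^2\alpha\,|L_{qt}|^2+\eps^2\sin^2\alpha\,|R_{qt}|^2\right),\\
\Gamma(t\to Z+q)&=\frac{m_t^3}{32\pi v^2}(1-x_Z)^2(1+2x_Z)\,|L_{qt}|^2 .
\end{align}
The $R_{qt}$ term, which follows from Eq.~(\ref{higgs}), is absent from the
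width used in Ref.~\cite{GMC} and matters for a light $\widehat W$. Because $R$
is a projector, $|R_{qt}|^2\le R_{qq}(1-R_{qq})\le1/4$. We have dropped the
right-handed $Z$ coupling, of order $\eps^2R_{qt}$, which changes the bounds
below by less than one percent.

We divide by $\Gamma(t\to b+W)=m_t^3|V_{tb}|^2(1-x_W)^2(1+2x_W)/(16\pi v^2)$.
For a top pole mass of $172.5$~GeV, $M_H=125.2$~GeV and $|V_{tb}|^2\simeq0.98$,
\be
\begin{aligned}
B(t\to Z+q)&=0.47\,|L_{qt}|^2,\\
B(t\to H+q)&=0.13\left(\cos^2\alpha\,|L_{qt}|^2
+\eps^2\sin^2\alpha\,|R_{qt}|^2\right).
\end{aligned}
\label{BR}
\ee

For the numerical bounds we assume
\be
\MW\ge6~\mathrm{TeV},\quad M\ge1~\mathrm{TeV},\quad \beta\le0.1,\quad
\sqrt{L_{tt}}\le0.15,\quad \sin^2\alpha\le0.1 .
\label{inputs}
\ee
The first two limits reflect direct searches \cite{Craig,BD}, and the third
comes from $Z\to c\bar c$ \cite{GMC}. The fourth is typical of precision fits
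with one singlet \cite{EW}, and we adopt it without refitting. The last is a
conservative reading of the Higgs signal strengths \cite{Higgs}. The running
masses $r=1/500$, $m_c/m_t=1/270$ and $m_c=0.6$~GeV \cite{HZ} then give
$w\le8.2\times10^{-4}$, and we use this value of $w$ in $F$.

The measured $D^0$ mass splitting is $\Delta m_D/\Gamma_D\simeq0.4\%$
\cite{HFLAV}. We require the contribution of Eq.~(\ref{DC2}) to $2|M_{12}|$ not
to exceed $0.005\,\Gamma_D$:
\[
\frac{G_F}{\sqrt2}\,\big|L_{uc}^2+\eps^2R_{uc}^2\big|\,
\frac{\eta_{\rm QCD}\langle O_1\rangle}{m_D}\le8\times10^{-15}~\mathrm{GeV}.
\]
We take $\eta_{\rm QCD}=0.7$ for the running to 3~GeV, and
$\langle O_1\rangle=0.07$~GeV$^4$, below the lattice value
$0.0805(55)(16)$~GeV$^4$ \cite{lattice}. This gives
$|L_{uc}^2+\eps^2R_{uc}^2|\le3.7\times10^{-8}$. By Eqs.~(\ref{second}) and
(\ref{nocancel}), a point is therefore excluded if
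\be
F(\beta,\eps)>4\times10^{-8}.
\label{excl}
\ee

With $h$ held fixed, $F$ increases with $\beta$. We evaluate $h$ at
$\beta=0.1$, obtain a smaller upper limit on $\beta$ from Eq.~(\ref{excl}), and
repeat. At $\MW=100$~TeV, for instance, the successive limits are $0.046$,
$0.036$ and $0.034$. This procedure gives the first five rows of
Table~\ref{tab}, and Eq.~(\ref{first}) gives the last two.

The first five rows also cover the masses between them. At fixed $\beta$,
$\ln q_0$ is concave in $\ln\eps$, and $\ln(F/\eps)$ is increasing and concave
in $\ln q_0$. Hence $\ln F$ is concave in $\ln\eps$, and a value of $\beta$
excluded at two masses is excluded between them.

\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\hline
$\MW$ (TeV)& bound on $\beta$ & $\beta$ reached & $B(t\to Z+c)\le$
& $B(t\to H+c)\le$\\
\hline
6     &0.0111&0.0088&$1.4\times10^{-6}$&$9.5\times10^{-7}$\\
10    &0.0100&0.0076&$1.1\times10^{-6}$&$5.1\times10^{-7}$\\
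20    &0.0106&0.0073&$1.2\times10^{-6}$&$3.9\times10^{-7}$\\
50    &0.0178&0.0129&$3.4\times10^{-6}$&$9.4\times10^{-7}$\\
100   &0.034 &0.026 &$1.3\times10^{-5}$&$3.4\times10^{-6}$\\
3000  &0.0134&0.0133&$1.9\times10^{-6}$&$5.3\times10^{-7}$\\
10000 &0.0041&0.0040&$1.8\times10^{-7}$&$5.0\times10^{-8}$\\
\hline
\end{tabular}
\caption{Tree-level upper bounds for arbitrary flavor structure, with the
inputs (\ref{inputs}). The third column is reached at leading order by the
texture (\ref{texture}), with $\eps^2|R_{uc}|^2\le4\times10^{-8}$.}
\label{tab}
\end{table}

The decays to an up quark obey a bound that is uniform in $\MW$. Suppose that
$\eps(\beta+w)>2\times10^{-4}$. The inputs (\ref{inputs}) then imply
$\beta>0.0141$, $\eps<0.951\beta$, $w<0.06\beta$ and $h<0.102$. It follows that
$q_0>0.64$ and $F>7\times10^{-8}$, which is excluded. Hence
$\eps(\beta+w)\le2\times10^{-4}$, and Eqs.~(\ref{h}) and (\ref{xu}) bound both
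$L_{uu}$ and $\eps^2R_{uu}$ by $4.1\times10^{-7}$. Using
$|L_{ut}|^2\le L_{uu}L_{tt}$ and $|R_{ut}|^2\le R_{uu}$, we find
\be
B(t\to Z+u)<5\times10^{-9},\qquad B(t\to H+u)<7\times10^{-9}.
\label{tu}
\ee

As an example of a large rate, take the texture (\ref{texture}) with
$M_T=2$~TeV, $\theta=0.1$ and $\bar\beta=0.02$. For every $\MW$ between
100~TeV and 2~PeV it has $s\ge r$ and $\eps^2|R_{uc}|^2\le3.1\times10^{-8}$.
The expansion parameter is below $0.03$, and by Eq.~(\ref{heavy}) the other two
exotic quarks lie above 30~TeV. The Yukawa couplings are perturbative, since
${\rm tr}\,\lambda^\dagger\lambda\simeq
2[m_t^2+M_T^2(\bar\beta^2+\theta^2)]/v^2\simeq2.2$. For small $\alpha$,
\be
B(t\to Z+c)\simeq1.9\times10^{-6},\qquad B(t\to H+c)\simeq5\times10^{-7}.
\label{example}
\ee
For comparison, the seesaw expansion gives $L_{ij}=\eps^2R_{ij}$ for the light
quarks \cite{Dcruz}. This would limit $B(t\to Z+c)$ to about $0.12\,\eps^4$,
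or $5\times10^{-14}$ at $\MW=100$~TeV.

\section{Results and conclusions}

Equations (\ref{first}) and (\ref{second}) hold for every flavor structure of
the parity-symmetric ALRM, and both are asymptotically sharp. Without them, the
inputs (\ref{inputs}) would allow $B(t\to H+c)\approx3\times10^{-5}$ and
$B(t\to Z+c)\approx10^{-4}$. With them,
\[
B(t\to H+c)\lesssim10^{-6},\qquad B(t\to Z+c)\lesssim3.6\times10^{-6},
\]
unless $50~\mathrm{TeV}<\MW<2.2$~PeV. The Higgs bound is 30 times stronger than
the generic one and 300 times below the rate of Ref.~\cite{GMC}.

Inside the window, parity breaking need not suppress these decays. The example
(\ref{example}) has the rate that Ref.~\cite{CKKM} finds for an unconstrained
singlet. A larger $t\to c$ signal would bound the parity scale from both sides,
and would place $\widehat W$ far beyond the LHC. A $t\to u$ signal well above
Eq.~(\ref{tu}) could not come from tree-level mixing in this model.

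The inequalities also apply to down quarks and charged leptons, with $\kappa$
adjusted if $r>0.02$. In particular, the singlet component of $d_L$ cannot
exceed $\eps$, which is at most $0.018$ for the scales considered in
Ref.~\cite{BD}. The value $0.034$ proposed there for the Cabibbo anomaly, in
the massless limit, cannot be kept by the $d$ mass eigenstate if all three
light masses come from a tree-level matrix of the form (\ref{mass}).

Part of the analysis extends to the non-manifest case. For $\widehat g\ne g$
both inequalities hold with $\eps=(\widehat g/g)M_W/\MW$. Equation
(\ref{first}) does not use $\mu=\mu^\dagger$. For $\widehat\lambda\ne\lambda$
it holds with $\eps$ replaced by $\eps\sigma/\widehat\sigma$, where $\sigma$
and $\widehat\sigma$ are the smallest singular values of the two Yukawa
matrices. We claim no analogue of Eq.~(\ref{second}) when the mass matrix
itself breaks the form (\ref{mass}).

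Our statements are at tree level. We have not included radiatively generated
light masses or the running of the parity relations below $\widehat v$. The
numerical limits also assume that loop and long-distance effects do not cancel
the $\widehat Z$ contribution to $D^0$--$\bar D^0$ mixing. Loop constraints
from $B$ and $K$ physics depend on the down sector and have not been imposed.
They may restrict the example (\ref{example}), but they can only strengthen the
upper bounds.

\end{document}
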